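\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\tg}{\mathbf g}
\newcommand{\tth}{\mathbf h}
\newcommand{\tv}{\mathbf v}
\newcommand{\dd}{\mathsf d}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title[Geodesics and sub-Riemannian rectangles]{Riemannian geodesics as diagonals of sub-Riemannian rectangles}
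\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two complementary subbundles, integrable or not, split every short curve into a horizontal and a vertical part. We show that the geodesic flows of a bracket-generating sub-Riemannian metric and of a complete Riemannian extension commute if and only if both parts of every Riemannian geodesic are normal geodesics, with arbitrary parametrizations and initial covectors. This is also equivalent to a Pythagorean formula for the distances, which bounds the sub-Riemannian cut time from below by the Riemannian one. For a submersion onto a base of dimension at least two, we prove that at any point where the fiber is not totally geodesic, almost no Riemannian geodesic has the same unparametrized projection as a normal geodesic from that point.
\end{abstract}

\maketitle

\section{Introduction}
A classical way of finding the geodesics of a sub-Riemannian manifold $(M,\calH,\tth)$ is to extend $\tth$ to a Riemannian metric $\tg$ and to compare the two geodesic flows. On a principal bundle whose structure group has a bi-invariant metric, Montgomery showed that the normal geodesics are the horizontal lifts of the projected Riemannian geodesics, see \cite[Theorem~11.8]{Mon02}. Godoy Molina and Grong \cite{GG17} explained this by proving that the two flows commute exactly when $\tg$ is parallel for a connection $\mathring\nabla$ adapted to the splitting $\calH\oplus\calH^\perp$. They deduced a formula for the sub-Riemannian exponential when $\calH^\perp$ is integrable. For a submersion, they proved that the Riemannian and the sub-Riemannian geodesic with the same initial covector always have the same parametrized projection if and only if the fibers are totally geodesic and orthogonal to~$\calH$.

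This correspondence has since been studied for principal bundles \cite{Ale20,GM20} and for projections of constant geodesic curvature \cite{GGM19}. Whether a foliation with a given orthogonal complement can be made totally geodesic is decided in \cite{CGJK19}, and the Riemannian distances approximating the sub-Riemannian one on such foliations are studied in \cite{BGKT19}. The commutation condition also appears in the theory of Killing tensors with two eigenvalues, see \cite[Section~7]{HMS16}. To our knowledge, the criterion of \cite{GG17} has remained the most general one for the two families of geodesics to correspond. It leaves three questions open. The flows can commute when $\calH^\perp$ is not integrable, and then there is no projection to speak of. If they do not commute, the two families of projected curves could still agree after a change of covectors and parametrizations. Finally, the criterion says nothing about which geodesics minimize length.

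We address all three questions. The horizontal lift of the projection of a curve is replaced by its \emph{horizontal part}, which is found by solving a wave equation and needs no integrability. Our main result, Theorem~\ref{th:main}, states that the flows commute if and only if the horizontal and vertical parts of Riemannian geodesics are unparametrized normal geodesics, and that this happens if and only if the three distances satisfy a Pythagorean formula. The central step is Theorem~\ref{th:rigid}. It obtains the total geodesy of the complement at a point from any set of geodesics of positive measure through that point, for an arbitrary Riemannian metric and with no relation imposed between covectors or parametrizations. We also classify the extensions for which only the parametrization changes. Locally, these include extensions whose flows do not commute.

Several of our tools have precedents. Rectangles were used for foliations by Blumenthal and Hebda \cite{BH84}. Extracting a divisibility condition from a coincidence of unparametrized curves is an idea from the work of Zelenko and of Jean, Maslovskaya and Zelenko on projective equivalence \cite{Zel06,JMZ19}, where an infinite linear system with polynomial coefficients also appears, and from Timorin's work on maps taking lines to circles \cite{Tim05}. One direction of the Pythagorean formula is a degenerate relative of the commutation of Lax--Oleinik semigroups \cite{BT01,Zav10}.

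The paper is organized as follows. Section~\ref{sec:results} contains the definitions and the statements, and ends with three examples. All proofs are collected in Section~\ref{sec:proofs}.

\subsection{Notation and conventions}
Manifolds are connected and all structures are smooth. We write $\Pi\colon T^*M\to M$ for the projection, $\vec F$ for the Hamiltonian vector field of a function $F$ on $T^*M$ and $e^{t\vec F}$ for its local flow. A Riemannian metric $\tg=\langle\,\cdot\,,\cdot\,\rangle$ has norm $|\cdot|$, Levi-Civita connection $\nabla$ and associated isomorphism $\sharp\colon T^*M\to TM$. Results of \cite{GG17} are numbered as in the arXiv version.

\section{Rectangles and geodesic flows: Statement of the results}\label{sec:results}
\subsection{Horizontal and vertical parts of a curve}
Let $TM=\calH\oplus\calV$, where $\calH$ and $\calV$ are subbundles of ranks $n\geq1$ and $m\geq1$, with projections $\pr_\calH$ and $\pr_\calV$. Let $I$ be an interval containing $0$. A \emph{rectangle} is a smooth map $\sigma\colon I\times I\to M$, $(s,t)\mapsto\sigma(s,t)$, such that
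$$\partial_s\sigma\in\calH,\qquad \partial_t\sigma\in\calV.$$
Its \emph{diagonal} is the curve $\eta(t)=\sigma(t,t)$.

\begin{proposition}\label{prop:rect}
Every smooth curve, restricted to a sufficiently small interval around $0$, is the diagonal of a rectangle. Two rectangles on $I\times I$ with the same diagonal are equal.
\end{proposition}

We call $\eta^\calH(s):=\sigma(s,0)$ the \emph{horizontal part} and $\eta^\calV(t):=\sigma(0,t)$ the \emph{vertical part} of $\eta$. If $\calV=\ker\pi_*$ for a submersion $\pi$, then $\pi(\sigma(s,t))$ does not depend on $t$, so $\eta^\calH$ is the horizontal lift of $\pi\circ\eta$ to $\eta(0)$.

\subsection{Commuting geodesic flows}
Let $\tth$ be a metric on $\calH$. Its Hamiltonian is $H^\tth(p)=\frac12\sum_{i=1}^np(X_i)^2$, where $X_1,\dots,X_n$ is a local orthonormal frame of $\calH$. Let $\tg$ be a Riemannian metric, with Hamiltonian $H^\tg$. For $p\in T^*M$, the curves
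$$\gamma_p(t):=\Pi(e^{t\vec H^\tth}p),\qquad \eta_p(t):=\Pi(e^{t\vec H^\tg}p)$$
are the normal geodesic and the Riemannian geodesic with initial covector $p$. A curve is a \emph{reparametrized normal geodesic} if near $0$ it equals $\gamma_\lambda\circ\tau$ for some covector $\lambda$ and some smooth function $\tau$ with $\tau(0)=0$. We say that $p$ is \emph{matched with} $\lambda$ if $\eta_p^\calH$ has this form. We consider three conditions, each of which implies the next.
\begin{align}
&\text{For every $p\in T^*M$, we have $\eta_p^\calH=\gamma_p$ near $0$.}\tag{$\mathsf A$}\label{A}\\
&\text{Every $p\in T^*M$ is matched with itself.}\tag{$\mathsf B$}\label{B}\\
&\text{Every $p\in T^*M$ is matched with some covector.}\tag{$\mathsf C$}\label{C}
\end{align}
For submersions, \eqref{A} is the condition of \cite{GG17}, stated for germs.

The \emph{second fundamental forms} of the two subbundles are the symmetric tensors determined by
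$$\II^\calH(X,X)=\pr_\calV\nabla_XX,\qquad \II^\calV(Z,Z)=\pr_\calH\nabla_ZZ,$$
for $X\in\Gamma(\calH)$ and $Z\in\Gamma(\calV)$. The \emph{curvature} of $\calH$ is $\calR(X,Y)=\pr_\calV[X,Y]$, for $X,Y\in\Gamma(\calH)$.

The metric $\tg$ \emph{tames} $\tth$ if $\tg|_\calH=\tth$. If it does and $\calV=\calH^\perp$, we put $\tv=\tg|_\calV$, so that $H^\tg=H^\tth+H^\tv$. By \cite[Lemma~2.2]{GG17}, the flows of $\vec H^\tth$ and $\vec H^\tg$ then commute if and only if $\mathring\nabla\tg=0$. In our notation this condition reads
\begin{equation}\label{eq:comm}
\II^\calH=0\quad\text{and}\quad\II^\calV=0,
\end{equation}
see also \eqref{eq:F1} below. The pair $(\calV,\tv)$ has its own normal geodesics. We write $\dd^\tg$ for the Riemannian distance and $\dd^\tth$, $\dd^\tv$ for the Carnot--Carath\'eodory distances, which may take the value $\infty$. Our main result is the following.

\begin{theorem}\label{th:main}
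Let $\calH$ be bracket-generating, let $\tg$ be a complete Riemannian metric taming $\tth$ and let $\calV=\calH^\perp$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item The geodesic flows of $\tth$ and $\tg$ commute.
\item Condition \eqref{A} holds.
\item Condition \eqref{B} holds.
\item The horizontal and vertical parts of every Riemannian geodesic are reparametrized normal geodesics of $\tth$ and $\tv$, respectively.
\item Whenever a minimizing Riemannian geodesic $\eta\colon[0,1]\to M$ is the diagonal of a rectangle, $\eta^\calH$ and $\eta^\calV$ are length minimizers for $\dd^\tth$ and $\dd^\tv$, respectively.
\item For all $x,y\in M$,
$$\dd^\tg(x,y)^2=\min_{z\in M}\big(\dd^\tth(x,z)^2+\dd^\tv(z,y)^2\big).$$
\end{enumerate}
\end{theorem}

It is assembled from the results of the next three subsections, each of which needs fewer hypotheses.

\subsection{Changing the parametrization}
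\begin{theorem}\label{th:B}
Let $\tg$ tame $\tth$ and let $\calV$ be any complement of $\calH$.
\begin{enumerate}[\rm (i)]
\item Condition \eqref{A} holds if and only if $\calV=\calH^\perp$ and the flows commute. The rectangle of $\eta_p$ is then
\begin{equation}\label{eq:net}
\sigma(s,t)=\Pi\big(e^{s\vec H^\tth}e^{t\vec H^\tv}p\big).
\end{equation}
\item Let $n\geq2$. Condition \eqref{B} holds if and only if $\calV=\calH^\perp$ and there is a vector field $N\in\Gamma(\calV)$ such that
\begin{equation}\label{eq:homothetic}
\II^\calV=0,\qquad \II^\calH=\tth\otimes N,\qquad [N,\Gamma(\calH)]\subseteq\Gamma(\calH).
\end{equation}
In this case, if $q(t)=|\pr_\calH\dot\eta_p(t)|^2$ and $q(0)\neq0$, then for small $s$
\begin{equation}\label{eq:time}
\eta_p^\calH(s)=\gamma_p\Big(\frac1{q(0)}\int_0^sq(t)\,dt\Big).
\end{equation}
\end{enumerate}
\end{theorem}

When $\tth$ is lifted through a submersion with vertical bundle $\calV$, part (i) is \cite[Theorem~2.7]{GG17}.

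\begin{remark}
The formula $\gamma_p(t)=\exp_{\eta_p(t)}(-t\pr_\calV\dot\eta_p(t))$ of \cite[Theorem~2.5]{GG17}, where $\exp$ is the Riemannian exponential, does not itself extend to a non-integrable $\calV=\calH^\perp$. Indeed, let $\sharp p=X+Z\in\calH\oplus\calV$. In normal coordinates the right-hand side is $t\pr_\calH\dot\eta_p(t)+O(t^3)$, so its initial acceleration has vertical component $2\II^\calH(X,X)+2\pr_\calV\nabla_ZX$. For a horizontal curve this component is $\II^\calH(X,X)$. Equality for all $p$ gives $\pr_\calV\nabla_ZX=0$, which makes $\calV$ integrable.
\end{remark}

\subsection{Changing the covector}
For $x\in M$, let $\calN_x$ be the set of $p\in T_x^*M$ with $\pr_\calH\sharp p\neq0$ that are matched with some covector $\lambda$. Let $\calN'_x$ be the set of all $\lambda$ that occur in this way.

\begin{theorem}\label{th:rigid}
Let $n\geq2$, let $\calV$ be any complement of $\calH$ and let $\tg$ be any Riemannian metric. Let $x\in M$ and assume one of the following.
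\begin{enumerate}[\rm (i)]
\item No nonzero polynomial on $T^*_xM$ vanishes on $\calN_x$. This is the case if $\calN_x$ is not a null set.
\item $\calH$ is bracket-generating and $\calN'_x$ is not a null set.
\end{enumerate}
Then $\II^\calV=0$ at $x$. If moreover $\tg$ tames $\tth$ and $\calV=\calH^\perp$, then $\II^\calH=\tth\otimes N$ at $x$ for some $N\in\calV_x$.
\end{theorem}

For a Riemannian submersion $\pi\colon M\to B$ with $\dim B\geq2$ and $\calH=(\ker\pi_*)^\perp$, this gives a dichotomy. If the fibers are totally geodesic, then $\pi\circ\eta_p=\pi\circ\gamma_p$ near $0$ for all $p$. If they are not, then at each point $x$ where $\II^\calV\neq0$, almost no Riemannian geodesic from $x$ shares an initial arc of its projection with any normal geodesic from $x$, in any parametrization. When $\calH$ is bracket-generating, the same is true with the two families exchanged.

\begin{corollary}\label{cor:C}
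Let $\tg$ tame $\tth$, let $\calV=\calH^\perp$ and let $n\geq2$.
\begin{enumerate}[\rm (i)]
\item If $m\geq2$, the flows commute if and only if statement {\rm (d)} of Theorem~\ref{th:main} holds.
\item If $\tr\II^\calH=0$, the flows commute if and only if \eqref{C} holds.
\item Suppose that for all $x$ in a dense set there is an $X\in\calH_x$ with $\calR(X,\calH_x)=\calV_x$. Then \eqref{C} is equivalent to \eqref{B}.
\end{enumerate}
\end{corollary}

Part (ii) covers all Riemannian foliations of codimension at least two. Part (iii) covers fat subbundles and bracket-generating subbundles of corank one. We do not know whether \eqref{C} implies \eqref{B} without the extra hypothesis of (ii) or (iii). By Theorem~\ref{th:rigid}, only the last condition in \eqref{eq:homothetic} is in question.

\begin{remark}
Theorem~\ref{th:rigid} cannot be proved by comparing jets of an order independent of the dimension. Consider $\R^{2+m}$ with $\calH=\bigcap_{j=1}^m\ker(dz_j-x^jdy)$ and $\tth=dx^2+dy^2$. The normal geodesics project to the plane curves whose curvature is a polynomial in $x$ of degree less than $m$. Hence every horizontal curve with $\dot x(0)\neq0$ has the same $(m+1)$-jet as a reparametrized normal geodesic.
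\end{remark}

\subsection{Distances and minimizers}
\begin{theorem}\label{th:metric}
Let $\tg$ be a complete Riemannian metric taming $\tth$ and let $\calV=\calH^\perp$. Then statements {\rm (a)}, {\rm (e)} and {\rm (f)} of Theorem~\ref{th:main} are equivalent, with no assumption on ranks or brackets. If they hold, then \eqref{eq:net} is defined on all of $\R^2$, and $\gamma_p|_{[0,T]}$ is minimizing whenever $\eta_p|_{[0,T]}$ is minimizing.
\end{theorem}

Thus the sub-Riemannian cut time of a covector is at least its Riemannian cut time. The same bound applies with $\tg$ replaced by any of the metrics $\tth\oplus\varepsilon^{-1}\tv$, $\varepsilon>0$.

\subsection{Examples}
\begin{example}[Compact Lie groups]
Let $\tg$ be a bi-invariant metric on a compact Lie group and let $\calH$ be obtained by left translation of any subspace $\mathfrak p$ of the Lie algebra. Since $\nabla_XX=0$ for left-invariant $X$, condition \eqref{eq:comm} holds, and Theorems~\ref{th:B} and~\ref{th:metric} apply. Here $\calV$ is integrable only if $\mathfrak p^\perp$ is a subalgebra. In $\mathfrak{so}(4)$ with its standard basis $E_{ij}$, both $\mathfrak p=\spn\{E_{12},E_{23},E_{34}\}$ and $\mathfrak p^\perp$ generate the algebra, so (f) relates $\dd^\tg$ to two finite Carnot--Carath\'eodory distances.

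The bound on the cut time is sharp. On the unit quaternions with $\mathfrak p=\spn\{j,k\}$, let $\sharp p=X+Z$ with $X\neq0$. Then $\gamma_p(t)=e^{t(X+Z)}e^{-tZ}$. At the Riemannian cut time $\pi/|X+Z|$, this curve meets the geodesics obtained by rotating $X$, which have the same length and arrive with different velocities. Minimizers on a contact manifold are smooth, so $\gamma_p$ does not minimize any further.
\end{example}

\begin{example}[Dilations]
On the half-space $z>0$ of the Heisenberg group, let
$$X_1=\partial_x-\tfrac y2\partial_z,\qquad X_2=\partial_y+\tfrac x2\partial_z,\qquad D=x\partial_x+y\partial_y+2z\partial_z$$
be $\tg$-orthonormal, with $\calH=\spn\{X_1,X_2\}$ and $\calV=\R D$. From $[D,X_i]=-X_i$ we get \eqref{eq:homothetic} with $N=-D$. So \eqref{B} holds, and \eqref{eq:time} recovers the Heisenberg geodesics from those of $\tg$, although the flows do not commute. Statement (d) holds as well, since every vertical curve runs along an integral curve of $D$. Hence completeness cannot be dropped from Theorem~\ref{th:main}, nor $m\geq2$ from Corollary~\ref{cor:C}(i).
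\end{example}

\begin{example}[Left and right quaternionic multiplication]
On the principal bundle $\mathbb H\times\operatorname{Im}\mathbb H\to\mathbb H$, take connections $\calH$ and $\calH'$ whose curvatures satisfy $\langle Z,\calR(X,Y)\rangle=\langle ZX,Y\rangle$ and $\langle Z,\calR'(X,Y)\rangle=\langle XZ,Y\rangle$. Let $\tth$ be the lift of the Euclidean metric to $\calH$. Let $\tg$ be the orthogonal sum of its lift to $\calH'$ and the Euclidean metric of the fibers. The projected normal geodesics have velocity $e^{t\mu}X$ and the projected Riemannian geodesics have velocity $Xe^{tZ}$, with $\mu,Z\in\operatorname{Im}\mathbb H$. These agree for $\mu=XZX^{-1}$. So \eqref{C} holds, although $\calV\neq\calH^\perp$ and the matching of covectors is nonlinear. The proof of Theorem~\ref{th:rigid} has to allow for such denominators.
\end{example}

\section{Proofs}\label{sec:proofs}
Throughout, we write $\sharp p=X+Z$ with $X\in\calH$ and $Z\in\calV$, and regard functions of $p$ as functions of $X$ and $Z$.

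\subsection{Proof of Proposition~\ref{prop:rect}}\label{sec:wave}
Both terms of
$$K(A,B):=\pr_\calH\nabla_A\pr_\calV B+\pr_\calV\nabla_B\pr_\calH A$$
are tensorial in $A$ and $B$. Since $\nabla_s\partial_t\sigma=\nabla_t\partial_s\sigma$, a rectangle with diagonal $\eta$ solves
\begin{equation}\label{eq:wave}
\nabla_s\partial_t\sigma=K(\partial_s\sigma,\partial_t\sigma),
\end{equation}
with the data $\sigma=\eta$, $\partial_s\sigma=\pr_\calH\dot\eta$ and $\partial_t\sigma=\pr_\calV\dot\eta$ on the line $s=t$.

Conversely, let $\sigma$ solve this problem on $I\times I$. By \eqref{eq:wave}, the field $\partial_t\sigma$ is parallel along the curves $s\mapsto\sigma(s,t)$ for the connection $\nabla_A-K(A,\cdot\,)$, which preserves $\calV$. Likewise, $\partial_s\sigma$ is parallel along the curves $t\mapsto\sigma(s,t)$ for the connection $\nabla_B-K(\,\cdot\,,B)$, which preserves $\calH$. All these curves meet the diagonal, so $\sigma$ is a rectangle.

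After embedding $M$ in a Euclidean space, \eqref{eq:wave} is a semilinear system $\partial_s\partial_t\sigma=f(\sigma,\partial_s\sigma,\partial_t\sigma)$ with smooth $f$, and the line $s=t$ is non-characteristic. Picard iteration gives a smooth solution on a small square, see \cite[Chapter~V]{CH62}; for this step one may work in a chart. For uniqueness, write $\sigma$, $\partial_s\sigma$ and $\partial_t\sigma$ as integrals along coordinate segments starting on the diagonal, and apply Gronwall's inequality in the variable $|s-t|$ on compact subsquares. \qed

\subsection{Jets of horizontal parts and of normal geodesics}\label{sec:jets}
Let $\tg$ and $\calV$ be arbitrary. Let $\sigma$ be the rectangle of $\eta_p$, let $c=\eta_p^\calH$ and put $\partial=\partial_s+\partial_t$. In a chart,
$$\partial_s\partial^j\sigma=\partial^j(\pr_\calH|_\sigma\,\partial\sigma),\qquad j\geq0.$$
By induction, $\partial_s^k\sigma$ is a universal polynomial in $\partial\sigma,\dots,\partial^k\sigma$ whose coefficients are smooth functions of $\sigma$. At the origin, $\partial^j\sigma=\eta_p^{(j)}(0)$ is a polynomial in $p\in T^*_xM$ by the geodesic equation. Therefore \emph{all derivatives of $c$ at $0$ are polynomials in $p\in T_x^*M$.}

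On the diagonal, the geodesic equation reads $\nabla_s\partial_s\sigma+2\nabla_s\partial_t\sigma+\nabla_t\partial_t\sigma=0$. Hence
\begin{equation}\label{eq:acc}
\dot c(0)=X,\qquad \pr_\calH\nabla_s\dot c(0)=-2\pr_\calH\nabla_XZ-\II^\calV(Z,Z).
\end{equation}
Put $Q(s)=\tth(\dot c(s),\dot c(s))$, $Q_0=Q(0)=\tth(X,X)$ and $Q_1=\dot Q(0)$. With $\mathbf k=\tth(\pr_\calH\cdot\,,\pr_\calH\cdot\,)$, we obtain
\begin{equation}\label{eq:Q1}
Q_1=(\nabla_X\mathbf k)(X,X)-4\tth(\pr_\calH\nabla_XZ,X)-2\tth(\II^\calV(Z,Z),X).
\end{equation}

Next, extend an $\tth$-orthonormal frame $X_1,\dots,X_n$ of $\calH$ to a local frame $X_1,\dots,X_d$ of $TM$, and write $[X_i,X_j]=\sum_lC_{ij}^lX_l$. The components $\lambda_j=\lambda(X_j)$ of an integral curve of $\vec H^\tth$ with projection $\gamma$ satisfy
\begin{equation}\label{eq:ham}
\dot\gamma=\sum_{i=1}^n\lambda_iX_i,\qquad \dot\lambda_j=\sum_{i=1}^n\sum_{l=1}^d\lambda_iC_{ij}^l(\gamma)\lambda_l.
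\end{equation}

For the rest of this subsection, let $\tg$ tame $\tth$ and let $\calV=\calH^\perp$. Then $Q_1=2\langle\nabla_s\dot c(0),X\rangle$, so
\begin{equation}\label{eq:Q1orth}
Q_1=4\langle\II^\calH(X,X),Z\rangle-2\langle\II^\calV(Z,Z),X\rangle.
\end{equation}
Along a Riemannian geodesic, $\frac{d}{dt}\frac12|X|^2=-\langle\nabla_tZ,X\rangle$. This gives
\begin{equation}\label{eq:F1}
\vec H^\tth H^\tg=-\vec H^\tg H^\tth=\langle\II^\calV(Z,Z),X\rangle-\langle\II^\calH(X,X),Z\rangle.
\end{equation}
The two terms have different degrees in $X$, and we recover the criterion \eqref{eq:comm}. Finally, for $j\leq n$ we have $\langle\dot\gamma,\nabla_{\dot\gamma}X_j\rangle=\sum_{i,l\leq n}\lambda_iC_{ij}^l\lambda_l$. Subtracting this from $\dot\lambda_j$ shows that a normal geodesic satisfies
\begin{equation}\label{eq:sracc}
\langle\nabla_{\dot\gamma}\dot\gamma,Y\rangle=\lambda(\calR(\dot\gamma,Y)),\qquad Y\in\calH.
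\end{equation}

\subsection{Proof of Theorem~\ref{th:B}}\label{sec:proofB}
Assume \eqref{B}. If $p$ annihilates $\calH$, then $\gamma_p$ is constant, so $\eta_p^\calH$ is constant near $0$ and $\pr_\calH\sharp p=0$. Thus $\calV=\calH^\perp$, which we assume from now on.

If \eqref{A} holds, horizontal parts of geodesics have constant speed near $0$, and \eqref{eq:Q1orth} gives \eqref{eq:comm}. Conversely, if the flows commute, the two factors in \eqref{eq:net} can be written in either order. Hence \eqref{eq:net} is a rectangle, its diagonal is $\eta_p$, and $\sigma(s,0)=\gamma_p(s)$. This proves (i).

For (ii), put
$$\phi_r=e^{r\vec H^\tth},\quad p(t)=e^{t\vec H^\tg}p,\quad \Sigma(r,t)=\Pi(\phi_r(p(t))),\quad G_r=H^\tg\circ\phi_{-r}.$$
Since $\phi_r$ is symplectic, $(\phi_r)_*\vec H^\tg=\vec G_r$. For any function $F$, the vector $\pr_\calH\Pi_*\vec F$ is the gradient $\grad_XF$ of $F$ in the fiber variable $X$. Therefore
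\begin{equation}\label{eq:Sigma}
\partial_r\Sigma=X,\qquad \pr_\calH\partial_t\Sigma=\grad_XG_r,
\end{equation}
where the right-hand sides are evaluated at $\phi_r(p(t))$. Let $F_k=(\vec H^\tth)^kH^\tg$. These functions are polynomial on the fibers, and the Taylor series of $G_r$ in $r$ is $\sum_k(-r)^kF_k/k!$.

\smallskip\noindent\emph{Necessity.} For later use we assume less than \eqref{B}. Let $O\subseteq\{X\neq0\}$ be an open subset of $T^*M$ such that $\Pi(O)$ is dense and every $p\in O$ is matched with itself.

Let $p\in O$ and let $\sigma$ be the rectangle of $\eta_p$. Near the origin, define the smooth function
$$r(s,t)=\frac1{|\partial_s\sigma(t,t)|}\int_t^s|\partial_s\sigma(s',t)|\,ds'.$$
Then $(r,t)$ are local coordinates. Let $\tilde\sigma$ denote $\sigma$ in these coordinates. The rectangle property gives $\partial_r\tilde\sigma\wedge\pr_\calH\partial_t\tilde\sigma=0$.

For each small $t$, the map $\sigma(t+\cdot\,,t+\cdot\,)$ is the rectangle of $\eta_{p(t)}$, and $p(t)\in O$. Comparing initial velocities and speeds, we find $\tilde\sigma(r,t)=\Sigma(r,t)$ for $r$ in a neighborhood of $0$, which may depend on $t$. So all $r$-derivatives of $\tilde\sigma$ and $\Sigma$ agree along $r=0$, and the two maps have the same Taylor series at the origin. By \eqref{eq:Sigma},
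$$r\mapsto(X\wedge\grad_XG_r)(\phi_r(p))$$
vanishes to infinite order at $r=0$.

If $X\wedge\grad_XF_j=0$ on $O$ for all $j<k$, then the coefficient of $r^k$ in this expression is $\frac{(-1)^k}{k!}(X\wedge\grad_XF_k)(p)$. By induction, $X\wedge\grad_XF_k=0$ on $O$ for every $k$. This identity is polynomial on the fibers, so it holds over $\Pi(O)$, and by continuity on all of $T^*M$. Since $n\geq2$, the spheres in $\calH_x$ are connected, and so \emph{each $F_k$ depends on $X$ only through $|X|$.}

For $k=1$, formula \eqref{eq:F1} now gives $\II^\calV=0$ and $\II^\calH=\tth\otimes N$, where $N=\frac1n\tr\II^\calH$. Thus $F_1=-|X|^2P$ with $P(p):=p(N)=\langle Z,N\rangle$. Extend $X$ to a vector field with constant coefficients in an orthonormal frame of $\calH$. Then $\langle X,[X,N]\rangle=\langle X,\nabla_XN\rangle=-|X|^2|N|^2$, so
\begin{equation}\label{eq:HP}
\vec H^\tth P=p([X,N])=\langle Z,[X,N]\rangle-|X|^2|N|^2.
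\end{equation}
As $F_2=-|X|^2\vec H^\tth P$ is even in $X$, we get $\pr_\calV[X,N]=0$. This proves \eqref{eq:homothetic}.

\smallskip\noindent\emph{Sufficiency.} Assume \eqref{eq:homothetic}. For $X\in\Gamma(\calH)$,
\begin{equation}\label{eq:Nconst}
\tfrac12X|N|^2=\langle[X,N],N\rangle-\langle X,\II^\calV(N,N)\rangle=0.
\end{equation}
So $|N|^2$, like $|X|^2=2H^\tth$, is invariant under $\phi_r$. Integrating \eqref{eq:HP} and \eqref{eq:F1}, we get
$$P\circ\phi_r=P-r|X|^2|N|^2,\qquad G_r=H^\tg+r|X|^2P+\tfrac12r^2|X|^4|N|^2.$$
Hence $\grad_XG_r=(1+2rP+2r^2|X|^2|N|^2)X$, and \eqref{eq:Sigma} becomes
$$\pr_\calH\partial_t\Sigma=\big(1+2rP(p(t))\big)\partial_r\Sigma.$$
By \eqref{eq:F1}, we also have $\dot q(t)=2P(p(t))q(t)$. If $q(0)=0$, then $\eta_p$ is tangent to $\calV$, and both $\eta_p^\calH$ and $\gamma_p$ are constant. Otherwise, put
$$\tau(s,t)=\frac1{q(t)}\int_t^sq(t')\,dt'.$$
Then $\tau(t,t)=0$ and $\partial_t\tau=-1-2\tau P(p(t))$. It follows that $\Sigma(\tau(s,t),t)$ is a rectangle with diagonal $\eta_p$. Setting $t=0$ gives \eqref{eq:time}. \qed

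\subsection{Proof of Theorem~\ref{th:rigid}}
Assume (i). We will see that matching is an infinite linear system for the unknown covector. A rational solution of it has poles of finite order, while passing to constant speed creates poles of every order unless $Q_0$ divides $Q_1$.

Let $\R[p]$ be the ring of polynomials on $T_x^*M$ and $\R(p)$ its field of fractions. Write $c=\eta_p^\calH$ and $\dot c=\sum_{i\leq n}u_iX_i$. By Section~\ref{sec:jets}, the Taylor coefficients at $s=0$ of $u_i(s)$, $C_{ij}^l(c(s))$ and $Q(s)$ belong to $\R[p]$. Consider the linear differential equation
\begin{equation}\label{eq:adjoint}
\dot\xi_j=\sum_{i=1}^n\sum_{l=1}^du_i(s)C_{ij}^l(c(s))\,\xi_l,\qquad j=1,\dots,d.
\end{equation}
For any solution, the coefficient of $s^k$ in the Taylor series of $\xi_1$ is $a_k(p)\cdot\xi(0)$, with $a_k\in\R[p]^d$ independent of the solution.

For $X\neq0$, let $b_k(p)$ be the coefficient of $s^k$ in the Taylor series of
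$$u_1(s)\sqrt{\frac{Q_0}{Q(s)}}=\sum_{j\geq0}\binom{-1/2}{j}\frac{u_1(s)(Q(s)-Q_0)^j}{Q_0^j}.$$
Since $Q(s)-Q_0=Q_1s+O(s^2)$, only the terms with $j\leq k$ contribute, and
\begin{equation}\label{eq:pole}
Q_0^k\,b_k\in\binom{-1/2}{k}u_1(0)\,Q_1^k+Q_0\,\R[p].
\end{equation}

Let $p\in\calN_x$ and $c=\gamma_\lambda\circ\tau$. As $\dot c(0)\neq0$, we can rescale $\lambda$ and $\tau$ so that $\dot\tau(0)=1$. Then $\dot\tau=\sqrt{Q/Q_0}$ near $0$. Put $\xi_j(s)=(e^{\tau(s)\vec H^\tth}\lambda)(X_j)$. By \eqref{eq:ham}, we have $u_i=\dot\tau\xi_i$ for $i\leq n$, and $\xi$ solves \eqref{eq:adjoint}. Consequently, for every $p\in\calN_x$ the system
\begin{equation}\label{eq:system}
a_k(p)\cdot\zeta=b_k(p),\qquad k=0,1,2,\dots,
\end{equation}
has the solution $\zeta=\xi(0)\in\R^d$. Only Taylor coefficients were used here, so agreement of the two curves on one side of $0$ would suffice.

We claim that \eqref{eq:system} also has a solution in $\R(p)^d$. Let $\sum_{k\leq k_0}f_ka_k=0$ be a linear relation with $f_k\in\R[p]$. The polynomial $Q_0^{k_0}\sum_{k\leq k_0}f_kb_k$ vanishes on $\calN_x$, so it is zero by (i). Hence $a_k\mapsto b_k$ defines an $\R(p)$-linear functional on the span of the $a_k$. Any extension of it to $\R(p)^d$ is a solution.

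Let $\Delta\neq0$ be a common denominator of the entries of this solution. Then $\Delta b_k\in\R[p]$ for all $k$. Now $Q_0=\sum_{i\leq n}u_i(0)^2$ is a sum of $n\geq2$ squares of independent linear forms. Its real zero set contains no hyperplane, so it is irreducible, hence prime, in $\R[p]$. It does not divide $u_1(0)$. If it did not divide $Q_1$, then by \eqref{eq:pole} it would not divide $Q_0^kb_k$. But then $Q_0^k$ would divide $\Delta$ for every $k$, which is impossible. Therefore
$$Q_1=\ell(p)\,\tth(X,X)$$
for a linear form $\ell$. In particular $Q_1$ has no term of degree one in $X$, and \eqref{eq:Q1} gives $\II^\calV=0$ at $x$. If $\tg$ tames $\tth$ and $\calV=\calH^\perp$, then \eqref{eq:Q1orth} gives $\II^\calH=\tth\otimes N$ at $x$.

It remains to show that (ii) implies (i). We use the following fact about ample geodesics, see \cite[Proposition~5.23]{ABR18} and \cite[Section~2.3]{JMZ19}. If $\calH$ is bracket-generating, then for every $\lambda_0$ in an open subset of $T_x^*M$ of full measure there is a $k$ such that the jet map $\lambda\mapsto j_0^k\gamma_\lambda$ is an immersion at $\lambda_0$. (In \cite{JMZ19} the map is restricted to a level set of $H^\tth$. This makes no difference, since the $1$-jet determines $H^\tth$.) For such a $\lambda_0$, choose a smooth map $\Psi$ on an open set of $k$-jets with $\Psi(j_0^k\gamma_\lambda)=\lambda$ for all $\lambda$ in a neighborhood $U$ of $\lambda_0$.

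For $X\neq0$, let $\Xi(p)$ be the $k$-jet of the constant speed reparametrization of $\eta_p^\calH$ with initial velocity $X$. The map $\Xi$ is smooth by Section~\ref{sec:jets}. Let $\lambda\in\calN_x'\cap U$. Since $\eta_{ap}^\calH(s)=\eta_p^\calH(as)$ for $a\in\R$, we can choose $p\in\calN_x$ matched with $\lambda$ such that $X=\dot\gamma_\lambda(0)$. Then $\lambda=\Psi(\Xi(p))$. Thus $\calN_x'\cap U$ lies in the image of $\calN_x$ under a smooth map between open subsets of $T_x^*M$. If (i) fails, then $\calN_x$ is a null set, and so is $\calN'_x\cap U$. Countably many such $U$ cover a set of full measure, so $\calN_x'$ is a null set. \qed

\subsection{Proof of Corollary~\ref{cor:C}}
If the flows commute, then (d) and \eqref{C} follow from \eqref{eq:net}. If \eqref{C} holds, Theorem~\ref{th:rigid} gives $\II^\calV=0$ and $\II^\calH=\tth\otimes N$, which proves (ii). If (d) holds and $m\geq2$, we can also apply that theorem with $\calH$ and $\calV$ exchanged. This gives $\II^\calH=0$ and proves (i).

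For (iii), assume \eqref{C} and let $O$ be the open set of covectors $p$ with $\calR(X,\calH)=\calV$. Let $p\in O$ and $\eta_p^\calH=\gamma_\lambda\circ\tau$ with $\dot\tau(0)=1$, so that $\lambda=p$ on $\calH$. For $Y\in\calH$ orthogonal to $X$, equations \eqref{eq:sracc} and \eqref{eq:acc} give
$$\lambda(\calR(X,Y))=2\langle Z,\nabla_XY\rangle=\langle Z,\calR(X,Y)+2\II^\calH(X,Y)\rangle=p(\calR(X,Y)).$$
These vectors $\calR(X,Y)$ fill $\calV$, so $\lambda=p$. The necessity argument of Section~\ref{sec:proofB} applies to $O$ and gives \eqref{eq:homothetic}, hence \eqref{B}. \qed

\subsection{Proof of Theorem~\ref{th:metric}}
\emph{{\rm (a)} implies {\rm (e)} and {\rm (f)}.} The flows of $\vec H^\tth$ and $\vec H^\tv$ preserve $H^\tg$, and their trajectories project to curves of constant speed. As $\tg$ is complete, both flows are complete, and \eqref{eq:net} is defined on $\R^2$. We first show that
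\begin{equation}\label{eq:pyth}
\dd^\tg(x,y)^2\leq\dd^\tth(x,z)^2+\dd^\tv(z,y)^2\qquad\text{for all }x,y,z\in M.
\end{equation}

For $\varepsilon>0$, consider the complete metrics $\tg_1=\tth\oplus\varepsilon^{-1}\tv$ and $\tg_2=\varepsilon^{-1}\tth\oplus\tv$. Their distances satisfy $\dd_1\leq\dd^\tth$ and $\dd_2\leq\dd^\tv$. Their Hamiltonians $H_1=H^\tth+\varepsilon H^\tv$ and $H_2=\varepsilon H^\tth+H^\tv$ commute, and $H_1+H_2=(1+\varepsilon)H^\tg$.

The proper function $\dd_1(x,\cdot\,)^2+\dd_2(\,\cdot\,,y)^2$ attains its minimum $E$ at some point $z_0$. Let $c_1,c_2\colon[0,1]\to M$ be minimizing geodesics of $\tg_1$ and $\tg_2$ from $x$ to $z_0$ and from $z_0$ to $y$. This pair minimizes the sum of the two energies when the junction point is free. The first variation formula gives $\tg_1(\dot c_1(1),\cdot\,)=\tg_2(\dot c_2(0),\cdot\,)$. Hence, with $p=\tg_1(\dot c_1(0),\cdot\,)$,
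$$y=\Pi(e^{\vec H_2}e^{\vec H_1}p)=\eta_p(1+\varepsilon),\qquad E=2H_1(p)+2H_2(p)=(1+\varepsilon)|\sharp p|^2.$$
So $\dd^\tg(x,y)^2\leq(1+\varepsilon)E$. Since $E$ is at most the right-hand side of \eqref{eq:pyth}, letting $\varepsilon\to0$ proves \eqref{eq:pyth}.

Now let $\eta_p\colon[0,1]\to M$ be a minimizing geodesic from $x$ to $y$, with rectangle \eqref{eq:net}. The curve $\sigma(\,\cdot\,,0)=\gamma_p$ has length $|X|$ and joins $x$ to a point $z$. The curve $\sigma(1,\cdot\,)$ has length $|Z|$ and joins $z$ to $y$. Thus
$$\dd^\tth(x,z)^2+\dd^\tv(z,y)^2\leq|X|^2+|Z|^2=\dd^\tg(x,y)^2.$$
By \eqref{eq:pyth} equality holds. This proves (f) and shows that $\gamma_p|_{[0,1]}$ is minimizing. Exchanging $\calH$ and $\calV$ completes (e), and rescaling $p$ gives the statement on $[0,T]$.

\smallskip\noindent\emph{{\rm (f)} implies {\rm (a)}.} Let $X\in\calH_z$ and $Z\in\calV_z$. Take curves $c_1$ and $c_2$ of constant speed, tangent to $\calH$ and $\calV$, with these initial velocities. In normal coordinates at $z$,
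\begin{align*}
\dd^\tg(c_1(t),c_2(t))^2&=|c_1(t)-c_2(t)|^2+O(t^4)\\
&=t^2(|X|^2+|Z|^2)-t^3\kappa(X,Z)+O(t^4),
\end{align*}
where $\kappa(X,Z)=\langle\II^\calH(X,X),Z\rangle+\langle\II^\calV(Z,Z),X\rangle$. By (f), the left-hand side is at most $t^2(|X|^2+|Z|^2)$ for both signs of $t$. So $\kappa=0$, which gives \eqref{eq:comm}.

\smallskip\noindent\emph{{\rm (e)} implies {\rm (a)}.} By symmetry, it is enough to show that $\II^\calV=0$. Suppose not. In the open set where $\II^\calV\neq0$, choose a point $x$ at which the span of the sections of $\calH$ and their iterated brackets has maximal dimension. Near $x$, this span is an integrable subbundle, and $\calH$ is bracket-generating on each of its leaves.

Choose $Z\in\calV_x$ with $\II^\calV(Z,Z)\neq0$, and let $\sigma$ be the rectangle of the geodesic $\eta$ with $\dot\eta(0)=Z$. We have $\partial_s\sigma(0,0)=0$. By Section~\ref{sec:wave}, $\partial_s\sigma$ is parallel along $t\mapsto\sigma(0,t)$ for a linear connection, so $\partial_s\sigma(0,t)=0$ for all $t$. By \eqref{eq:acc} and continuity, $\nabla_s\partial_s\sigma(0,t)\neq0$ for small $t$.

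Fix a small $\varepsilon>0$ such that $\eta|_{[-\varepsilon,\varepsilon]}$ is minimizing. By (e), the curve $c(s)=\sigma(s,-\varepsilon)$, $|s|\leq\varepsilon$, is a length minimizer. It has a cusp: in an orthonormal frame of $\calH$,
$$\dot c(s)=\sum_{i=1}^n(\beta_is+O(s^2))X_i,\qquad \beta\neq0.$$
The length of $c|_{[-r,r]}$ is therefore $|\beta|r^2+O(r^3)$. We reach a contradiction by showing that $\dd^\tth(c(-r),c(r))=o(r^2)$.

Let $L$ be the local leaf through $c(0)$, with Carnot--Carath\'eodory distance $\dd_L\geq\dd^\tth$. Take privileged coordinates on $L$ at $c(0)$, with dilations $\delta_a$. We use the nilpotent approximation theorem, see \cite{Bel96} or \cite[Chapter~10]{ABB20}. It states that, as $a\to0$, the fields $a(\delta_{1/a})_*X_i$ converge smoothly on compact sets to fields $\hat X_i$, and $a^{-1}\dd_L(\delta_a\cdot\,,\delta_a\cdot\,)$ converges uniformly on compact sets to the complete, continuous distance defined by the $\hat X_i$.

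Take $a=r^2$. With respect to the rescaled fields, the two curves $\theta\mapsto\delta_{1/a}c(\pm r\theta)$, $0\leq\theta\leq1$, both have controls $\theta\beta+O(r)$, and both start at the origin. Their endpoints thus converge to the same point. Hence $r^{-2}\dd_L(c(-r),c(r))\to0$, as required. \qed

\subsection{Proof of Theorem~\ref{th:main}}
Since $\calH\neq TM$ is bracket-generating, $n\geq2$. By Theorems~\ref{th:B} and~\ref{th:metric}, statements (a), (b), (e) and (f) are equivalent and imply (c) and (d). If $m\geq2$, then (d) implies (a) by Corollary~\ref{cor:C}(i). If $m=1$, then $\calR\neq0$ on a dense set, so (d) implies (c) by Corollary~\ref{cor:C}(iii).

It remains to deduce (a) from (c). By Theorem~\ref{th:B} we have \eqref{eq:homothetic}, and we must show that $N=0$. By \eqref{eq:Nconst} and the bracket-generating condition, $|N|$ is constant. So $N$ has a complete flow $\psi_t$, which preserves $\calH$. For $X\in\calH$,
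$$(\calL_N\tg)(X,X)=-2\langle N,\II^\calH(X,X)\rangle=-2|N|^2|X|^2.$$
Hence $\psi_t$ multiplies $\dd^\tth$ by $e^{-t|N|^2}$. The metric space $(M,\dd^\tth)$ is complete, because $\dd^\tth\geq\dd^\tg$ and $\dd^\tth$ is finite and induces the manifold topology. If $|N|\neq0$, the contraction $\psi_1$ has a unique fixed point. Every $\psi_t$ commutes with $\psi_1$ and therefore fixes this point, so $N$ vanishes there. This contradicts the constancy of $|N|$. \qed

\end{document}
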